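\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Generic Finite Measure of the Free Boundary and\\
a Calder\'on--Zygmund Theorem for the\\
Obstacle Problem with Rough Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
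In 1981, Caffarelli proved that the free boundary in the obstacle problem has locally finite
$(n-1)$-dimensional measure when the data are regular. For continuous data a free boundary can be a
snowflake. We show that such free boundaries are exceptional. If the coefficients and the right hand side are
continuous, or only have vanishing mean oscillation, then in every dimension almost every free boundary is
rectifiable and has locally finite measure. No modulus of continuity is needed. The result applies to
the mean value sets of Caffarelli, Blank, and Hao, and it follows from a $W^{1,p}$ estimate, for every finite $p$,
on the time at which the free boundary reaches a point. For bounded measurable coefficients the conclusion fails
completely: we construct an operator all of whose mean value sets about a point have boundaries of dimension
as close to $n$ as we wish.
\end{abstract}

\section{Introduction}

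Let $L$ be a divergence form elliptic operator with bounded measurable coefficients. Caffarelli \cite{C98} stated,
and Blank and Hao \cite{BH1} proved, that an obstacle problem produces sets which do for $L$ what balls do for
the Laplacian. If $t=R^n$ and $u_t$ is the nonnegative compactly supported solution of
\begin{equation}\label{mv}
   Lu_t=\chi_{\{u_t>0\}}-t\,\delta_{x_0},
\end{equation}
then $D_R(x_0):=\{u_t>0\}$ has volume $R^n$, lies between $B_{cR}(x_0)$ and $B_{CR}(x_0)$, and every solution of
$Lv=0$ has average $v(x_0)$ over it. (A formulation which includes $n=2$ is in \cite{AB}.) Little is known about the
shape of these sets, and this limits their use; see \cite{ArB} and \cite[Remark 4.5]{CSS}. The first question is
whether their boundaries are hypersurfaces at all, with finite area and with tangent planes. The same question
arises for any solution of
\begin{equation}\label{op}
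   Lu=f\chi_{\{u>0\}},\qquad u\ge0 .
\end{equation}

For the Laplacian and Lipschitz $f$, finiteness of the $(n-1)$-dimensional measure of the free boundary is due
to Caffarelli \cite{C81}. Blank \cite{B} found that Dini continuity of $f$ is the sharp condition for $C^1$
regularity near regular points, and Focardi, Gelli, and Spadaro \cite{FGS} treated Lipschitz coefficients. With rougher
data the known conclusions are much weaker. For bounded measurable data the free boundary is porous \cite{BH1}.
For data of vanishing mean oscillation (VMO) its regular part is Reifenberg flat \cite{BH2}, and for coefficients
which homogenize it is flat at large scales \cite{AK}. These statements do not bound the area, and for an
individual solution with continuous data the area can be infinite (Remark \ref{snow}).

Schaeffer \cite{S} suggested asking instead what happens for most solutions. Monneau \cite{M} and Figalli,
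Ros-Oton, and Serra \cite{FRS} proved that for almost every member of a monotone family the free boundary
is smooth if $n\le4$, and dimensions five and six are the subject of the recent preprints \cite{K,Six}. That theory removes
singular points when the data are smooth. With continuous data the trouble is already at the regular
points, and we know of no earlier bound on the area of a generic free boundary in that setting.

We consider families $u_t$ of solutions of \eqref{op} which are nondecreasing and convex in $t$. Both
\eqref{mv} and Schaeffer's family, in which $t$ is added to the boundary data, are of this kind. The free
boundaries lie in the level sets of the arrival time $T(x):=\sup\{t:u_t(x)=0\}$. Our main result, Theorem
\ref{main}, says that for every $p<\infty$
\begin{equation}\label{est}
   \|\nabla T\|_{L^p(B_{1/2})}\le C\osc_{B_1}T ,
\end{equation}
provided that the coefficients and $f$ have small enough mean oscillation. No assumption is made about singular
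points. It follows that for continuous or VMO data, and for almost every $t$, the entire free boundary is
rectifiable and has locally finite $\HH$ measure (Corollary \ref{generic}). For the mean value sets, the function
$R\mapsto\HH(\partial D_R)$ is locally in every $L^p$ (Corollary \ref{mvs}). Some restriction on the oscillation is
necessary. In Theorem \ref{fractal} we find, for each $\eps>0$, a scalar coefficient taking three values for which
$\partial D_R(0)$ has Hausdorff dimension greater than $n-\eps$ for \emph{every} $R>0$.

To see where the difficulty lies, recall that for constant coefficients one proves that $T$ is Lipschitz by comparing
$u_t$ with translates of $u_{t+h}$. (For Hele-Shaw flows with sources, H\"older and Lipschitz bounds on $T$ are in
\cite{CJK,CKM}.) Rough coefficients rule out translations. At each scale they can tilt the free boundary and
change its speed by a small amount, and these amounts need not be summable or even square summable. We use
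two integral bounds instead. If $V$ is the speed of the free boundary, then the integral of $1/V$ is an area, and we
control it on a large set, where a suitable measure of flatness turns out to be square summable. The integral of $V^2$
is a decrease of capacity, by Hadamard's variational formula, and we control it by orthogonality. Both bounds
are asymptotically sharp, and since $2/V+V^2\ge3$ with equality only at $V=1$, together they leave almost no room for
regions where the free boundary is slow.

Several of the tools come from elsewhere. Approximation by solutions with constant coefficients followed by a
covering argument is the scheme of Caffarelli's $W^{2,p}$ estimates \cite{C90}; see also \cite{CP}. Replacing affine
functions by $L$-harmonic ones is standard in homogenization \cite{AL}, and it is applied to the obstacle problem in
\cite{AK} and to elliptic measure in \cite{DGMQ}. We use Dorronsoro's square function estimate \cite{D}, and a
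Reifenberg construction in the manner of Toro and of David and Toro \cite{T,DT}. The orthogonality behind
Hadamard's formula appears in \cite{HN}. The counterexample iterates a double porosity medium of the
kind studied in \cite{ADH}.

The paper is arranged as follows. In section two we define the arrival time and prove that it is H\"older
continuous. Sections three to five deal with nearly planar families: we prove the square summability, then the
area bound, and then the energy bound and the measure estimate which follows from the two. In section six we prove
\eqref{est} and its corollaries, and in section seven we construct the counterexample.

Throughout, $n\ge2$ and $L=\dv(A\nabla\,\cdot\,)$, where $A$ is symmetric and measurable with
$\lambda I\le A\le\Lambda I$, and $f$ is measurable with $\lambda\le f\le\Lambda$. A \emph{solution} is a weak
solution of \eqref{op} in $W^{1,2}_{\rm loc}$; it is continuous. Unless we say otherwise, $c$ and $C$ are positive
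constants depending on $n,\lambda,\Lambda$. We write $\omega_{n-1}$ for the volume of the unit ball of $\R^{n-1}$, and
\[
   [A,f]_U:=\sup_{B\subset U}\frac1{|B|}\int_B\big(|A-A_B|+|f-f_B|\big),
\]
where $B$ runs over balls and $A_B,f_B$ are averages.

\section{The Arrival Time and Its Continuity}

We begin with the quadratic growth and nondegeneracy estimates of \cite[Section 3]{BH1}. If $u$ is a solution in
$B_{2r}(x)$, then
\begin{align}
   u(x)=0\ &\Longrightarrow\ \sup_{B_r(x)}u\le Cr^2, \label{growth}\\
   x\in\overline{\{u>0\}}\ &\Longrightarrow\ \sup_{B_r(x)}u\ge cr^2, \label{nondeg}
\end{align}
and the free boundary has Lebesgue measure zero. By the Harnack inequality, a solution which vanishes at a point
of a compact subset of a domain is bounded on that subset by a constant. For constant $A$ and $f$ we also use two
classical facts \cite{C98,PSU}. Solutions satisfy interior $C^{1,1}$ estimates. A nonzero solution in $\R^n$ whose zero set has
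positive lower density at infinity is a \emph{half-space solution}, that is, it equals $\frac12\ell_+^2$ with $\ell$ affine
and $A\nabla\ell\cdot\nabla\ell=f$.

We say that sets $E_m$ \emph{converge to an open half-space} $H$ if each compact subset of $H$ is eventually
contained in $E_m$, and each compact subset of $\R^n\setminus\overline H$ is eventually disjoint from $E_m$.

\begin{lemma}[Compactness]\label{compact}
Let $(A_m,f_m)$ converge in $L^1_{\rm loc}$ to constants $(\bar A,\bar f)$, and let $u_m$ be corresponding solutions which
are locally uniformly bounded. Then a subsequence converges locally uniformly to a solution $u$ for $(\bar A,\bar f)$,
and $u_m$ eventually vanishes on each compact subset of the interior of $\{u=0\}$. If the domains exhaust $\R^n$ and
$\{u_m>0\}$ converges to a half-space $H$, then $u$ is the half-space solution with $\{u>0\}=H$.
\end{lemma}

\begin{proof}
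The Caccioppoli and De Giorgi--Nash--Moser estimates give a limit $u$ with $0\le\dv(\bar A\nabla u)\le\bar f$, and with
equality on the right in $\{u>0\}$. Then $u\in W^{2,q}_{\rm loc}$ for all finite $q$, so $u$ is a solution. The second
assertion follows from \eqref{nondeg}. In the last case $u$ vanishes off $H$, and $\{u>0\}$ is dense in $H$ by
\eqref{nondeg}. The free boundary is a null set, so $\dv(\bar A\nabla u)=\bar f$ in $H$ with zero Cauchy data. Unique
continuation identifies $u$.
\end{proof}

\begin{definition}[Flows]
A \emph{flow} in an open set $U$ is a family $(u_t)_{t\in\R}$ of solutions in $U$ such that $t\mapsto u_t(x)$ is
nondecreasing and convex for each $x$, and such that on each compact subset of $U$ some $u_t$ vanishes identically
and some $u_t$ is positive. We put
\[
   T(x):=\sup\{t:u_t(x)=0\},\qquad \Omega_t:=\{u_t>0\}=\{T<t\},\qquad \Gamma_t:=U\cap\partial\Omega_t ,
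\]
and $g(x,r):=r^{-1}\osc_{B_r(x)}T$.
\end{definition}

The rescaling $r^{-2}u_{t_0+st}(x_0+rx)$, with $r,s>0$, takes flows to flows. There are two main examples.
\begin{enumerate}
\item[(a)] $U=\R^n\setminus\{x_0\}$ and $f=1$, with $u_t$ given by \eqref{mv} for $t>0$ and $u_t=0$ for $t\le0$.
\item[(b)] $U$ is bounded, $\psi\in W^{1,2}(U)\cap L^\infty(U)$, and $u_t$ is the solution with boundary data $(\psi+t)_+$.
\end{enumerate}
To check convexity, let $t=\alpha t_1+(1-\alpha)t_2$ with $0<\alpha<1$, and let $v=u_t-\alpha u_{t_1}-(1-\alpha)u_{t_2}$.
(In (a) it is enough to consider $t_1,t_2\ge0$, and then the Dirac masses cancel.) On $\{v>0\}$ we have $Lu_t=f$, so
$Lv\ge0$ there, and $v\le0$ by the maximum principle. Monotonicity follows in the same way.

The next lemma is Caffarelli's argument for directional monotonicity \cite{C98}. His barrier $|y-x|^2$ is not available,
but nondegeneracy provides a substitute.

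\begin{lemma}[Almost Positive Implies Positive]\label{barrier}
There is an $\eps_0>0$ with the following property. Let $u$ be a solution near $\overline{B_r(x)}$ with $u(x)>0$, and let
$O=\{u>0\}\cap B_r(x)$. Suppose that $v\in W^{1,2}_{\rm loc}(O)\cap C(O)$ satisfies $Lv\le0$ and $v\ge u-\eps_0r^2$ in $O$,
and that $\liminf v\ge0$ at the points of $\partial O$ where $u=0$. Then $v(x)\ge u(x)$.
\end{lemma}

\begin{proof}
Let $q$ be the solution in $B_r(x)$ with boundary value $\eps_0r^2$. Then $q\le\eps_0r^2$, so $q(x)=0$ by \eqref{nondeg} if
$\eps_0$ is small. In $O$ we have $L(v-u+q)\le-f+f=0$, and $\liminf(v-u+q)\ge0$ on $\partial O$. Apply the maximum
principle.
\end{proof}

\begin{proposition}[H\"older Continuity]\label{holder}
There is an $\alpha>0$ such that every flow in $B_1$ with $0\le T\le1$ satisfies $|T(x)-T(y)|\le C|x-y|^\alpha$ in
$B_{1/2}$. In particular $\Gamma_t\subset\{T=t\}$ for every flow.
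\end{proposition}

\begin{proof}
Suppose $T(x)<T(y)=s$, and let $t$ be the midpoint of these two times. Put $u=u_t$ and $w=(u_s-u_t)/(s-t)$. Then
$u(y)=0$, and $Lw=0$ in $\{u>0\}$. Since $u_0=0$ and $t\le1$, convexity gives $w\ge u$.

We claim that if $w\ge\kappa u$ in $B_\rho(y)$, where $\kappa>0$ and $\rho\le1/2$, then $w\ge(1+c)\kappa u$ in
$B_{\rho/4}(y)$. By scaling take $\rho=\kappa=1$. The function $v=w-u$ is nonnegative and $Lv=-f$ in $\{u>0\}$. If
$z\in B_{1/2}(y)$ and $u(z)\ge\eps_0/16$, then $u>0$ in a ball of fixed radius about $z$ by \eqref{growth}. Hence
$v(z)\ge c$, by \cite[Lemma 3.4]{BH1}. As $u\le C$ in $B_{1/2}(y)$, a large constant $C'$ makes $C'v\ge u-\eps_0/16$
throughout $B_{1/2}(y)$. Lemma \ref{barrier} with $r=1/4$ gives $C'v\ge u$ in $B_{1/4}(y)$, which is the claim.

Let $r=|x-y|$, which we may assume is small. Iterating the claim gives $w\ge cr^{-\alpha}u$ in $B_{2r}(y)$. By
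\eqref{nondeg} there is a $z\in B_r(x)$ with $u(z)\ge cr^2$, while $u_s(z)\le Cr^2$ by \eqref{growth}. Thus
$c(s-t)r^{2-\alpha}\le Cr^2$.
\end{proof}

\begin{lemma}[Limits Are Lipschitz]\label{lip}
Consider a sequence of flows in $B_1$ with $0\le T_m\le1$ and $[A_m,f_m]_{B_1}\to0$. Along a subsequence, the
coefficients converge in $L^1$ to constants, and $T_m$ converges locally uniformly to a function $T_\infty$ which is
$K_0$-Lipschitz in $B_{3/4}$. Here $K_0=K_0(n,\lambda,\Lambda)$.
\end{lemma}

\begin{proof}
The convergence follows from the hypothesis and Proposition \ref{holder}. Let $t^*$ be the maximum of $T_\infty$ on
$\overline{B_{3/4}}$. For $t<t^*$ the solutions at time $t$ eventually vanish somewhere in $\overline{B_{3/4}}$, so they are
locally bounded. By convexity they are also equi-Lipschitz in $t$, locally in $t<t^*$. We obtain a monotone convex limit family
$u_t$, $t<t^*$, of solutions with constant coefficients. It vanishes on $\{T_\infty>t\}$, and
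$\{T_\infty<t\}\subset\overline{\{u_t>0\}}$ by \eqref{nondeg}.

The $C^{1,1}$ estimate gives $|\nabla u_t|\le C\sqrt{u_t}$ in $B_{7/8}$. Let $0<t<s<t^*$, let $e$ be a unit vector, and let
$w=(u_s-u_t)/(s-t)\ge u_t$. For large $K_0$,
\[
   K_0w+\partial_eu_t\ge K_0u_t-C\sqrt{u_t}\ge u_t-\eps_0/64\quad\text{in }B_{7/8}.
\]
Lemma \ref{barrier} gives $K_0w+\partial_eu_t\ge0$ in $B_{3/4}$. Letting $s\downarrow t$ and integrating along segments, we find
$u_{t+K_0|x-y|}(y)\ge u_t(x)$ for $x,y\in B_{3/4}$, as long as $t+K_0|x-y|<t^*$. Now let $T_\infty(x)<t<T_\infty(y)$. There are
points $x'$ arbitrarily near $x$ with $u_t(x')>0$, and for these we must have $t+K_0|x'-y|\ge T_\infty(y)$. Let $x'\to x$ and
$t\downarrow T_\infty(x)$.
\end{proof}

\section{Square Summable Flatness}

In this section and the next two we study a sequence of flows, defined in balls which exhaust $\R^n$, such that
\begin{equation}\label{H}
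   [A_m,f_m]\to0,\qquad (A_m,f_m)\to(I,1)\ \text{in }L^1_{\rm loc},\qquad T_m\to x_n\ \text{locally uniformly}.
\end{equation}
We drop the index $m$, and all statements are meant for large $m$. The symbol $o(1)$ denotes a quantity which tends
to zero as $m\to\infty$, uniformly over times in $[0,1]$, points in a bounded set, and bounded radii. By Lemma
\ref{compact},
\begin{equation}\label{plane}
   u_t(x)\to\tfrac12(t-x_n)_+^2\quad\text{locally uniformly in }(x,t).
\end{equation}
The first lemma is a form of the Reifenberg flatness proved in \cite{BH2}.

\begin{lemma}[Flatness at Every Scale]\label{flat}
Let $t=t_m\in[0,1]$, and let $y=y_m\in\Gamma_t$ and $r=r_m>0$ be bounded sequences. Along a subsequence, $(\Omega_t-y)/r$
converges to a half-space and $r^{-2}u_t(y+r\,\cdot)$ converges to a half-space solution.
\end{lemma}

\begin{proof}
Call $\rho\in(0,1]$ thin if $|B_\rho(y)\setminus\Omega_t|\le|B_\rho|/4$. Suppose that thin radii exist for infinitely many $m$, and let
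$\rho_m$ be the largest one. Then $\rho_m\to0$ by \eqref{H}. Rescale by $\rho_m$ about $y$. Along a subsequence the
coefficients tend to constants, and the solutions tend to a solution in $\R^n$ with the origin on its free boundary. Its
zero set fills at least a quarter of every $B_\rho$ with $\rho>1$, so it is a half-space solution. By Lemma \ref{compact},
$\rho_m$ is not thin for large $m$, a contradiction.

So no radius is thin. If $r_m\to0$, the same reasoning shows that the limit at the scale $r_m$ is a half-space solution,
and Lemma \ref{compact} gives the convergence of the sets. If $r_m$ stays away from zero, use \eqref{H} and \eqref{plane}.
\end{proof}

Fix $t\in[0,1]$ and write $u=u_t$. Let $\|v\|_{y,r}$ be the square root of the average of $|v|^2$ over $B_r(y)$. For
$y\in\Gamma_t$ put
\[
   b(y,r):=\min_\ell\ r^{-2}\big\|u-\tfrac12\ell_+^2\big\|_{y,r},
\]
where $\ell$ runs over affine functions with $|\ell(y)|\le r$ and $\lambda/4\Lambda\le|\nabla\ell|^2\le4\Lambda/\lambda$. Let
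$\ell_{y,r}$ be a minimizer. By Lemma \ref{flat}, $b(y,r)=o(1)$, and in $B_r(y)$ the sets $\Omega_t$ and $\{\ell_{y,r}>0\}$ agree
outside a slab of width $o(r)$ about $\{\ell_{y,r}=0\}$. If $y'\in\Gamma_t$, $B_{r'}(y')\subset B_r(y)$, and $r/r'$ is bounded, then
\begin{equation}\label{coherent}
   b(y',r')\le Cb(y,r),\qquad \sup_{B_r(y)}|\ell_{y',r'}-\ell_{y,r}|\le Cr\,b(y,r),
\end{equation}
with $C$ depending also on the bound for $r/r'$. Indeed $\ell_{y,r}$ is a competitor at $(y',r')$, which gives the first
inequality. For the second, factor the difference of the squares on a ball of radius $cr'$ in $B_{r'}(y')$ where both affine
functions exceed $cr'$.

The mean oscillation of $A$ on a ball need not be square summable over the scales at any point. We therefore measure the
coefficients in a weaker way. Let $B=B_{100n}$ and $B^*=B_{1000n}$. Let $F=(F^1,\dots,F^n)$ solve $LF=0$ in $2B^*$ with $F=x$ on the
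boundary. Then $\nabla F\to I$ in $L^2$ by the energy estimate. Since $[A,f]\to0$, the gradients are bounded in $L^8(B^*)$
by the interior $W^{1,p}$ estimate for coefficients of small mean oscillation \cite{BW,CP}. So $\nabla F\to I$ in $L^4(B^*)$, and
\[
   e^{ij}:=A\nabla F^i\cdot\nabla F^j\to\delta^{ij}\quad\text{in }L^2(B^*).
\]
Taking gradients of Newtonian potentials, we find vector fields which tend to zero in $W^{1,2}(B^*)$ and satisfy
$\dv X^{ij}=e^{ij}-\delta^{ij}$ and $\dv X^0=f-1$. Let $\Psi=(F-x,X^{ij},X^0)$, let $\Pi$ be its best affine approximation in
$L^2(B_r(x))$, and put
\[
   \eps(x,r):=r^{-1}\|\Psi-\Pi\|_{x,r}.
\]
Dorronsoro's estimate \cite{D}, which in $L^2$ follows from Plancherel's theorem, gives
\[
   \int_B\int_0^{40}\eps(x,r)^2\,\frac{dr}r\,dx\le C\|\Psi\|_{W^{1,2}(B^*)}^2=o(1).
\]
By Chebyshev's inequality and the maximal theorem there is a \emph{good set} $\GG\subset B$ with $|B\setminus\GG|=o(1)$ such
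that, uniformly for $x\in\GG$,
\begin{equation}\label{good}
   \int_0^{40}\eps(x,r)^2\,\frac{dr}r+\sup_{r\le40}\big(\|A-I\|_{x,r}+\|f-1\|_{x,r}+\|\nabla\Psi\|_{x,r}\big)=o(1).
\end{equation}
This set does not depend on $t$.

Call $(y,r)$ a \emph{good pair} if $y\in\Gamma_t\cap B$ and $\dist(y,\GG)\le r\le10$. Write $\bar f=1+\dv\Pi^0$ and
$\bar e^{ij}=\delta^{ij}+\dv\Pi^{ij}$ for the constants determined by the components of $\Pi$ on $B_r(y)$. At a good pair they equal
$1+o(1)$ and $\delta^{ij}+o(1)$. Along good pairs, the coefficients rescaled to unit size tend to $(I,1)$ in $L^2(B_2)$. The
rescaled $F$, normalized by $F(0)=0$, tends to the identity in $W^{1,2}(B_2)$, and hence uniformly in $B_1$. For
$z=z_0+\xi\cdot F$, with $z_0\in\R$ and $\xi\in\R^n$, write $e(\xi)=e^{ij}\xi_i\xi_j$, and similarly $\bar e(\xi)$. Define
\[
   \delta(y,r):=\inf_{z_0,\xi}\Big(r^{-2}\big\|u-\tfrac12z_+^2\big\|_{y,r}+|\bar f-\bar e(\xi)|\Big).
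\]
By Lemma \ref{flat}, at good pairs $\delta=o(1)$, the infimum is attained, and the rescaled minimizers converge
along subsequences to the linear function which defines the limiting half-space solution. The reason for using these
competitors is that $Lz=0$, and so, exactly,
\begin{equation}\label{exact}
   L\big(\tfrac12z_+^2\big)=e(\xi)\chi_{\{z>0\}} .
\end{equation}

\begin{lemma}[Improvement of Flatness with a Linear Error]\label{improve}
There are $\theta\in(0,1/4)$ and $C'<\infty$, independent of $m$ and $t$, such that at all good pairs
\[
   \delta(y,\theta r)\le\tfrac12\delta(y,r)+C'\eps(y,r).
\]
\end{lemma}

\begin{proof}
We choose $\theta$ below. If the lemma fails, the inequality is violated along a sequence of good pairs with $m\to\infty$ and
$C'\to\infty$. Rescale so that $y=0$ and $r=1$, and write $\delta,\eps$ for the values there. Passing from $B_1$ to $B_\theta$ changes
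$\bar f$ and $\bar e$ by at most $C_\theta\eps$. Hence $\delta(0,\theta)\le C_\theta(\delta+\eps)$, and so $\delta>0$ and $\eps=o(\delta)$.

Let $z$ be a minimizer. We may assume that $z\to\ell$ uniformly, with $\ell$ linear and $|\nabla\ell|=1$. Put $H=\frac12z_+^2$ and
$v=(u-H)/\delta$, so that $\|v\|_{0,1}\le1$. Since $u,H,f,e(\xi)$ are nonnegative,
\[
   \big(f\chi_{\{u>0\}}-e(\xi)\chi_{\{z>0\}}\big)(u-H)\ge\big(f-e(\xi)\big)(u-H).
\]
By the definition of $\eps$ we can write $(f-e(\xi))/\delta=\kappa_m+\dv Y$, where the constant
$\kappa_m=(\bar f-\bar e(\xi))/\delta$ lies in $[-1,1]$ and $\|Y\|_{0,1}\le C\eps/\delta\to0$. So \eqref{exact} gives
\[
   v\,Lv\ge v\,(\kappa_m+\dv Y).
\]
Multiplying by the square of a cutoff function and integrating by parts, we find that $v$ is bounded in $W^{1,2}(B_{3/4})$.
Along a subsequence $\kappa_m\to\kappa$, and $v\to v_\infty$ weakly in $W^{1,2}(B_{3/4})$ and strongly in $L^2(B_{3/4})$.

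On compact subsets of $\{\ell<0\}$ both $u$ and $H$ eventually vanish, so $v_\infty=0$ there. On compact subsets of $\{\ell>0\}$ both
are eventually positive, so $Lv=\kappa_m+\dv Y$ there, and $\Delta v_\infty=\kappa$. Thus $v_\infty$ has zero trace on $\{\ell=0\}$. By
boundary regularity for the Laplacian there is an affine function $q$ with
\[
   |v_\infty-\ell_+q|\le C_1|x|^3\ \text{ in }B_{1/2},\qquad 2\nabla\ell\cdot\nabla q=\kappa,
\]
where $C_1=C_1(n)$. Let $z'=z+\delta\,(q(0)+\nabla q\cdot F)$. Then $((z')_+^2-z_+^2)/2\delta\to\ell_+q$ uniformly, and therefore
\[
   \theta^{-2}\big\|u-\tfrac12(z')_+^2\big\|_{0,\theta}\le(C_1\theta+o(1))\,\delta .
\]
Also $\bar f-\bar e(\xi+\delta\nabla q)=\delta(\kappa-2\nabla\ell\cdot\nabla q)+o(\delta)=o(\delta)$, and the same holds for the constants
belonging to $B_\theta$. If $C_1\theta\le1/4$, then $\delta(0,\theta)\le(1/4+o(1))\delta$, which is a contradiction.
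\end{proof}

\begin{proposition}[Square Summability]\label{square}
If $y\in\Gamma_t\cap B$ and $\dist(y,\GG)\le r\le1$, then
\[
   \sum_{k\ge0,\ 2^{-k}\ge r}b(y,10\cdot2^{-k})^2=o(1).
\]
\end{proposition}

\begin{proof}
Consider the radii $\rho_k=10\theta^k$ which are at least $r$. The pairs $(y,\rho_k)$ are good. If $x\in\GG$ and $|x-y|\le2r$, then
$\eps(y,\rho_k)\le C\eps(x,\rho)$ for $3\rho_k\le\rho\le4\rho_k$. So $\sum\eps(y,\rho_k)^2=o(1)$ by \eqref{good}. Since
$\delta(y,10)=o(1)$, Lemma \ref{improve} gives $\sum\delta(y,\rho_k)^2=o(1)$. In a minimizer $z$ for $\delta(y,\rho_k)$, replace $F$ by
its best affine approximation. This gives a competitor for $b$, and shows that
$b(y,\rho_k)\le C(\delta(y,\rho_k)+\eps(y,\rho_k))$. The intermediate radii are handled by \eqref{coherent}.
\end{proof}

\section{A Sharp Bound for the Area}

Let $Q=(0,1)^n$. We do not yet know that $\Gamma_t$ has finite area. The next proposition provides a substitute for surface
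measure, which has the right total mass and has at least the right density near the good set.

\begin{proposition}[Area Measure]\label{area}
For each $t\in[0,1]$ there is a measure $\sigma_t$ on $\Gamma_t$ with the following properties.
\begin{enumerate}
\item If $E\Subset Q$ is fixed, then $\sigma_t(E)\le1$ for large $m$, uniformly in $t$.
\item If $y\in\Gamma_t\cap Q$ and $\dist(y,\GG)\le r\le1/8$, then $\sigma_t(B_r(y))\ge(\omega_{n-1}-o(1))r^{n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r_k=2^{-k}$ and $b_k(y)=b(y,10r_k)$, and put $\hat\ell=\ell/|\nabla\ell|$. For each $k\ge0$ choose a maximal $r_k$-separated set
$\{y_i\}$ in $\Gamma_t\cap B$. Choose smooth functions $\varphi_i\ge0$, supported in $B_{4r_k}(y_i)$, with
$|D^j\varphi_i|\le Cr_k^{-j}$ for $j\le2$, whose sum is $1$ on the $2r_k$-neighborhood of $\Gamma_t\cap B$. On that neighborhood let
\[
   d_k:=\sum_i\varphi_i\,\hat\ell_{y_i,r_k},\qquad M_k:=\{d_k=0\}.
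\]
We will use only points of $\frac12B$. By \eqref{coherent}, for $y\in\Gamma_t$ the function $d=d_{k'}-\hat\ell_{y,10r_k}$ satisfies
\begin{equation}\label{dk}
   r_k^{-1}|d|+|\nabla d|+r_k|D^2d|\le Cb_k(y)\quad\text{in }B_{2r_{k'}}(y),\qquad k'=k,\,k+1 .
\end{equation}
Hence $M_k$ lies within $o(r_k)$ of $\Gamma_t$. In $B_{r_k/2}(y)$, both $M_k$ and $M_{k+1}$ are graphs over the plane
$\{\ell_{y,10r_k}=0\}$, with scaled $C^2$ norms at most $Cb_k(y)$.

Let $\nu$ be the unit normal of $M_k$. For $x\in M_k$ let $\pi_k(x)=x+s(x)\nu(x)$ be the point where the normal line meets
$M_{k+1}$ near $x$. By \eqref{dk} and the implicit function theorem, in $B_{r_k/3}(y)$ we have
\[
   |s|\le Cb_k(y)r_k,\qquad|\nabla s|\le Cb_k(y),\qquad|\nabla\nu|\le Cb_k(y)/r_k .
\]
For a unit tangent vector $e$, the vector $e+s\,\partial_e\nu$ is orthogonal to $\nu$, and so
\begin{equation}\label{jac}
   |D\pi_k\,e|^2=|e+s\,\partial_e\nu|^2+(\partial_es)^2\le1+Cb_k(y)^2 .
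\end{equation}
Every point of $M_{k+1}$ is the image of its nearest point on $M_k$. The maps $\Phi_k=\pi_{k-1}\circ\dots\circ\pi_0$ converge uniformly on
$M_0\cap\frac14B$ to a map $\Phi$ into $\Gamma_t$, with $|\Phi-\Phi_k|=o(r_k)$. Let $\sigma_t$ be the image under $\Phi$ of surface measure on
$M_0\cap\frac14B$.

The surface $M_0$ is $o(1)$-close in $C^1$ to the plane $\{x_n=t\}$, and $\Phi$ moves points by $o(1)$. This proves the first
property. For the second, choose $l$ with $r_l/8<r\le r_l/4$. For a suitable $r'=(1-o(1))r$, every point which $\Phi_l$ maps
into $B_{r'}(y)$ is mapped by $\Phi$ into $B_r(y)$. The set $M_l\cap B_{r'}(y)$ has area at least $(\omega_{n-1}-o(1))r^{n-1}$, and it is
contained in the image of $\Phi_l$. If $\Phi_l(x)$ belongs to it, then $\Phi_k(x)\in B_{r_k/3}(y)$ for every $k<l$. By \eqref{jac} and
Proposition \ref{square}, the Jacobian of $\Phi_l$ at $x$ is at most $\prod_{k<l}(1+Cb_k(y)^2)=1+o(1)$. The area formula finishes the
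proof.
\end{proof}

\section{A Sharp Bound for the Speed, and the Measure Estimate}

Fix a large number $R$, and let $Q_i=(i/R,1-i/R)^n$ for $i=1,2,3$. In this section the $o(1)$ terms may depend on $R$, but the
constants $c$ and $C$ do not. Let $h=1/N$, where $N=N_m\to\infty$ is an arbitrary sequence of integers. For $0\le j<N$ put
\[
   t_j=jh,\qquad S_j=\Omega_{t_{j+1}}\setminus\Omega_{t_j},\qquad w_j=h^{-1}(u_{t_{j+1}}-u_{t_j}).
\]
Then $Lw_j=h^{-1}f\chi_{S_j}\ge0$. By convexity $w_j\le s^{-1}(u_{t_{j+1}+s}-u_{t_{j+1}})$ for every $s>0$. So \eqref{plane} gives
\begin{equation}\label{w}
   0\le w_j\le(t_{j+1}-x_n)_++o(1).
\end{equation}
Define the \emph{thickness} at $x\in S_j$ by
\[
   \tau(x):=\dist(x,\Gamma_{t_j})+\dist(x,\Gamma_{t_{j+1}}).
\]
It is positive by Proposition \ref{holder}, and it is $o(1)$ in $Q$ by \eqref{H}. The ratio $\tau/h$ plays the role of the speed.

\begin{lemma}[Geometry of the Slices]\label{slices}
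Let $x=x_m\in S_j\cap Q$, with $j=j_m$.
\begin{enumerate}
\item After a dilation by $1/\tau(x)$ and a rigid motion, $\Omega_{t_j}$ and $\Omega_{t_{j+1}}$ converge to $\{y_n<0\}$ and $\{y_n<1\}$, and
$x$ converges to a point of the segment from $0$ to $e_n$, along a subsequence. If $x\in\GG$, then the rescaled coefficients tend
to $(I,1)$, and the rescaled solutions tend to $\frac12(-y_n)_+^2$ and $\frac12(1-y_n)_+^2$.
\item $\tau(x)^2\le Ch$.
\item If $Y\subset S_j\cap Q$ is measurable, $\mu$ is a finite measure, and $Y^*=\bigcup_{x\in Y}B_{R\tau(x)}(x)$, then
\[
   \int_Y\frac{\mu(B_{R\tau(x)}(x))}{\tau(x)^n}\,dx\le\big(\omega_{n-1}R^{n-1}+o(1)\big)\,\mu(Y^*).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{flat} the two sets converge to half-spaces. These are nested, so their boundaries are parallel. The limit of
$x$ lies between the boundaries, and its distances to them add up to $1$. The rest of the first statement follows from
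\eqref{good} and Lemma \ref{compact}. In particular $S_j$ contains a ball of radius $\tau(x)/4$ near $x$. On this ball
$u_{t_{j+1}}=hw_j\le Ch$, so \eqref{nondeg} gives the second statement.

The first statement also shows that $\tau(x')=(1+o(1))\tau(x)$ for all $x'\in S_j\cap B_{2R\tau(x)}(x)$. Fix $y$ and consider the
points $x\in Y$ with $|x-y|<R\tau(x)$. Applying this observation at whichever of two such points has the larger thickness, we see
that they all have the same thickness $\tau_0$, up to a factor $1+o(1)$. They lie in $S_j\cap B_{(R+o(1))\tau_0}(y)$, which has volume
at most $(\omega_{n-1}R^{n-1}+o(1))\tau_0^n$. The third statement follows from Fubini's theorem.
\end{proof}

Let $Z=(0,1)^{n-1}\times(-R,2)$. For $t\in[0,1]$ let $P_t$ minimize $\mathcal E(v)=\int_ZA\nabla v\cdot\nabla v$ among the
$v\in W^{1,2}(Z)$ which equal $R$ on $\{x_n=-R\}$ and vanish almost everywhere in $Z\setminus\Omega_t$. Then $P_t\ge0$, and $LP_t=0$ in
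$Z\cap\Omega_t$. Define measures
\[
   d\mu_j:=\chi_{S_j\cap Z}\,A\nabla P_{t_{j+1}}\cdot\nabla P_{t_{j+1}}\,dx .
\]

\begin{lemma}[Total Energy]\label{energy}
We have $\sum_j\mu_j(Z)\le1$, and $w_j\le(1+3/R)P_{t_{j+1}}$ in $Q_1$ for every $j$.
\end{lemma}

\begin{proof}
The admissible classes are nested affine spaces, so
\begin{equation}\label{pyth}
   \mathcal E(P_t)-\mathcal E(P_s)=\mathcal E(P_s-P_t)\qquad\text{for }t<s .
\end{equation}
If $A=I$ and $\Omega_t=\{x_n<t\}$, then the minimizer is $\bar P_t=R(t-x_n)_+/(R+t)$, and its energy is $R^2/(R+t)$. For each fixed
$\gamma>0$ our set $Z\cap\Omega_t$ lies between the parts of $Z$ in $\{x_n<t-\gamma\}$ and in $\{x_n<t+\gamma\}$. The minimizers for those two
half-spaces converge in $W^{1,2}$ to $\bar P_{t\mp\gamma}$, because $A\to I$ boundedly and in measure. The identity \eqref{pyth} holds for
any two nested sets, so letting $\gamma\to0$ shows that $P_t-\bar P_t=o(1)$ in $W^{1,2}(Z)$, and that the energies converge. Since
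$\nabla P_{t_j}=0$ almost everywhere in $S_j$, we get
\[
   \sum_j\mu_j(Z)\le\sum_j\mathcal E(P_{t_{j+1}}-P_{t_j})=\mathcal E(P_0)-\mathcal E(P_1)=\frac R{R+1}+o(1)\le1 .
\]

Interior estimates in $\{x_n<t\}$, together with $P_t\ge0$, give $P_t\ge\bar P_t-o(1)$ on compact subsets of $Z$. Let $t=t_{j+1}$ and
$v=2R\,\big((1+3/R)P_t-w_j\big)$. By \eqref{w} and \eqref{plane}, on compact subsets of $Z\cap\{x_n>-1\}$,
\[
   v\ge2(t-x_n)_+-o(1)\ge u_t-o(1).
\]
Also $Lv\le0$ in $Z\cap\Omega_t$, and $\liminf v\ge0$ on $Z\cap\Gamma_t$. Lemma \ref{barrier}, in balls of radius $1/2R$, gives $v\ge0$ in
$Q_1\cap\Omega_t$. Outside $\Omega_t$ we have $w_j=0$.
\end{proof}

\begin{lemma}[Local Energy]\label{local}
If $x\in\GG\cap S_j\cap Q_2$ and $\tau=\tau(x)$, then
\[
   \mu_j(B_{R\tau}(x))\ge(1+3/R)^{-2}\big(\omega_{n-1}(R-2)^{n-1}-o(1)\big)\,\tau^n\,(\tau/h)^2 .
\]
\end{lemma}

\begin{proof}
It is enough to argue along a subsequence, in the coordinates $y$ of Lemma \ref{slices}. Let
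$P=(1+3/R)\,h\tau^{-2}P_{t_{j+1}}$. By Lemmas \ref{slices} and \ref{energy}, on bounded sets
\[
   P\ge\tfrac12(1-y_n)_+^2-\tfrac12(-y_n)_+^2-o(1)\ge(1-y_n)_+-\tfrac12-o(1).
\]
Fix a small $\gamma>0$ and a large $M$. In $B_M\cap\{y_n<1-\gamma\}$ the function $P$ is $L$-harmonic, so it lies above the $L$-harmonic
function with boundary values $(-\gamma-y_n)_+$. That function converges locally uniformly to the harmonic function with the same
boundary values. The latter is at least $1-\gamma-y_n$ minus the harmonic measure of the curved part of the boundary. Letting
$M\to\infty$ and $\gamma\to0$, we find that $P\ge1-y_n-o(1)$ on compact subsets of $\{y_n<1\}$.

Now let $B'$ be the ball of radius $R-2$ about the origin of $\R^{n-1}$, and let $\mathcal C=B'\times(s,1+s)$ with $s>0$ small. This
cylinder is contained in the rescaled ball $B_{R\tau}(x)$, and it misses the rescaled $\Omega_{t_j}$. The function $P$ vanishes near its
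top, and $\nabla P=0$ almost everywhere in the part of $\mathcal C$ outside the rescaled $S_j$. Completing the square,
\[
   \int_{\mathcal C}A\nabla P\cdot\nabla P\ge-2\int_{\mathcal C}\partial_nP-\int_{\mathcal C}A^{-1}e_n\cdot e_n\ge\big(2(1-s)-1-o(1)\big)|B'| .
\]
Let $s\to0$ and undo the scaling.
\end{proof}

We can now play the two bounds against each other.

\begin{theorem}[Measure Estimate]\label{measure}
There is a $K=K(n)$ such that \eqref{H} implies
\[
   \big|\{x\in Q:g(x,r)>K\text{ for some }r\le1\}\big|\to0 .
\]
\end{theorem}

\begin{proof}
Let $K>2$, and let $X$ be the part of this set which lies in $\GG\cap Q_3$. Since $T\to x_n$, the radii which occur are $o(1)$. By
Vitali's covering lemma there are finitely many balls $B_i=B_{r_i}(x_i)$, with $x_i\in X$ and $g(x_i,r_i)>K$, such that the balls
$4B_i$ are disjoint and $W:=\sum|B_i|\ge c|X|$. Now choose $h=h_m$ so small that $h\le r_i/2$ and $R\tau\le r_i$ in $Q$, for every $i$.
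This is possible by Lemma \ref{slices}.

The free boundary $\Gamma_t$ meets $B_i$ whenever $t$ is strictly between the infimum and the supremum of $T$ on $B_i$. Such times
lie in $(0,1)$, and they include at least $Kr_i/2h$ of the $t_j$. For each of these, Proposition \ref{area} gives
$\sigma_{t_j}(2B_i)\ge cr_i^{n-1}$, because the center of $B_i$ is in $\GG$. Since $\sigma_{t_j}(Q_1)\le1$, it follows that
\begin{equation}\label{left}
   h\sum_j\sigma_{t_j}\Big(Q_1\setminus\bigcup_i2B_i\Big)\le1-c_1KW,\qquad c_1=c_1(n)>0 .
\end{equation}

Let $Y=(\GG\cap Q_2)\setminus\bigcup4B_i$. It is covered by the slices $S_j$, and for $x\in Y$ the ball $B_{R\tau(x)}(x)$ lies in
$Q_1\setminus\bigcup2B_i$. If $x\in Y\cap S_j$, then some point of $\Gamma_{t_j}$ is within $\tau=\tau(x)$ of $x$. So Proposition \ref{area} gives
\[
   \sigma_{t_j}(B_{R\tau}(x))\ge\big(\omega_{n-1}(R-2)^{n-1}-o(1)\big)\tau^{n-1}.
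\]
Apply the third part of Lemma \ref{slices} to $\sigma_{t_j}$, sum over $j$, and use \eqref{left}. Then apply it to $\mu_j$, and use Lemmas
\ref{local} and \ref{energy}. For large $m$ the results are
\[
   \int_Y\frac h\tau\le1+\frac CR-c_1KW,\qquad\qquad\int_Y\Big(\frac\tau h\Big)^2\le1+\frac CR .
\]
Since $2/V+V^2\ge3$ for all $V>0$,
\[
   3\Big(1-\frac CR-o(1)-4^nW\Big)\le3|Y|\le3+\frac CR-2c_1KW .
\]
Fix $K$ so that $2c_1K\ge3\cdot4^n+1$. Then $W\le C/R+o(1)$. The set in the theorem therefore has measure at most $C/R+o(1)$, and $R$
is arbitrary.
\end{proof}

\begin{corollary}[Invariant Form]\label{invariant}
There is a $K=K(n,\lambda,\Lambda)$ with the following property. Consider flows in balls which exhaust $\R^n$. Suppose that
$[A_m,f_m]\to0$, that $(A_m,f_m)$ tends to a constant in $L^1_{\rm loc}$, and that $T_m$ tends locally uniformly to a nonconstant
affine function $\ell$. Then
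\[
   \big|\{x\in B_1:g_m(x,r)>K|\nabla\ell|\text{ for some }r\le1\}\big|\to0 .
\]
\end{corollary}

\begin{proof}
A linear change of variables of bounded distortion, a multiplication of $u$ by a constant, and an affine change of time reduce
the hypotheses to \eqref{H}. Cover the image of $B_1$ by unit cubes and apply Theorem \ref{measure}. Radii which are bounded from
below cause no trouble, since $T_m\to\ell$.
\end{proof}

\section{The Sobolev Estimate and Generic Free Boundaries}

We now remove the assumption that the flow is nearly planar. Limits of flows do have singular points, but we will not need to
analyze them. By Rademacher's theorem, a limit is nearly planar near almost every point where the slope of its arrival time
is not zero, and regions where the slope is small contribute little to the $L^p$ norm.

\begin{theorem}[Calder\'on--Zygmund Estimate for the Arrival Time]\label{main}
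For each $p\in(1,\infty)$ there are $\eta>0$ and $C<\infty$, depending only on $n,\lambda,\Lambda,p$, such that the following holds. If
$[A,f]_{B_1}\le\eta$, then every flow in $B_1$ satisfies
\[
   \sup_{0<h\le1/4}\|g(\cdot,h)\|_{L^p(B_{1/2})}\le C\osc_{B_1}T .
\]
In particular $T\in W^{1,p}_{\rm loc}(B_1)$, and $\|\nabla T\|_{L^p(B_{1/2})}\le C\osc_{B_1}T$.
\end{theorem}

\begin{proof}
The function $g(\cdot,h)$ dominates the difference quotients of $T$, so we only need to prove the first inequality. Let
$\mathcal N(\eta,h)$ be the supremum of $\int_{B_{1/2}}g(x,h')^p\,dx$ over all $h'\in[h,1/4]$ and all flows in $B_1$ with
$[A,f]_{B_1}\le\eta$ and $0\le T\le1$. It is finite, because $g(x,h')\le1/h$. By scaling, if $B_\rho(x_0)\subset B_1$ and $\rho\ge4h$, then
\begin{equation}\label{scale}
   \int_{B_{\rho/2}(x_0)}g(x,h)^p\,dx\le\mathcal N(\eta,h)\,\rho^n\,g(x_0,\rho)^p .
\end{equation}
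If the theorem is false, there are $\eta_m\to0$, $h_m\to0$, and admissible flows such that
\begin{equation}\label{extremal}
   \mathcal N_m:=\mathcal N(\eta_m,h_m)\to\infty,\qquad\int_{B_{1/2}}g_m(x,h_m)^p\,dx\ge\tfrac12\mathcal N_m .
\end{equation}
Take the subsequence and the limit $T_\infty$ from Lemma \ref{lip}. With $K$ as in Corollary \ref{invariant}, let $K_1=(K+2)K_0+1$ and
\[
   Z_m=\{x\in B_{5/8}:g_m(x,r)>K_1\text{ for some }r\le1/8\}.
\]

We claim that $|Z_m\cap\{\nabla T_\infty\ne0\}|\to0$. If not, then along a subsequence $\chi_{Z_m}$ has a weak-$*$ limit with a Lebesgue
point $x\in B_{5/8}$ at which it is positive, and at which $T_\infty$ is differentiable with $\nabla T_\infty(x)\ne0$. Take $\rho_k\to0$, and then
take $m=m_k$ so large that
\[
   |Z_m\cap B_{\rho_k}(x)|\ge c\rho_k^n,\qquad\sup_{B_{3/4}}|T_m-T_\infty|\le\rho_k^2,
\]
and that the coefficients, rescaled by $\rho_k$ about $x$, tend to constants. Here $c>0$ does not depend on $k$. The rescaled flows with arrival
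times $(T_m(x+\rho_ky)-T_\infty(x))/\rho_k$ satisfy the hypotheses of Corollary \ref{invariant}, with $|\nabla\ell|\le K_0$. So the radii
$r\le\rho_k$ account for only $o(\rho_k^n)$ of the measure of $Z_m\cap B_{\rho_k}(x)$. For $\rho_k\le r\le1/8$ we have $g_m\le2K_0+2\rho_k<K_1$. This
contradiction proves the claim.

Fix $\gamma\in(0,1)$. By Vitali's theorem there are finitely many disjoint balls $B_i=B_{\rho_i}(x_i)$, with $4B_i\subset B_{3/4}$ and
$\osc_{4B_i}T_\infty<4\gamma\rho_i$, which cover $B_{5/8}\cap\{\nabla T_\infty=0\}$ except for a set of measure less than $\gamma$. For large $m$,
\eqref{scale} gives
\begin{equation}\label{part1}
   \sum_i\int_{2B_i}g_m(x,h_m)^p\,dx\le C\gamma^p\mathcal N_m ,
\end{equation}
and the claim gives $|Z_m\setminus\bigcup B_i|\le2\gamma$.

Let $E_m$ be the set of $x\in B_{1/2}\setminus\bigcup2B_i$ with $g_m(x,h_m)>3K_1$. For $x\in E_m$ let $r(x)$ be the largest
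$r\in[h_m,1/16]$ with $g_m(x,r)\ge3K_1$. Since $T_m\to T_\infty$, these radii tend to zero uniformly. Every $y\in B_{r(x)}(x)$ has
$g_m(y,2r(x))>K_1$. So for large $m$ we have
\[
   B_{r(x)}(x)\subset Z_m\setminus\bigcup B_i,\qquad g_m(x,10r(x))\le3K_1 .
\]
Choose a disjoint family of these balls whose fivefold enlargements cover $E_m$. Applying \eqref{scale} with $\rho=10r(x)$ to each of
them gives
\begin{equation}\label{part2}
   \int_{E_m}g_m(x,h_m)^p\,dx\le C(3K_1)^p\gamma\,\mathcal N_m .
\end{equation}
On the rest of $B_{1/2}$ the integrand is at most $(3K_1)^p$. Combining \eqref{extremal}, \eqref{part1}, and \eqref{part2}, we get
\[
   \tfrac12\mathcal N_m\le(3K_1)^p|B_{1/2}|+C\big(\gamma^p+(3K_1)^p\gamma\big)\mathcal N_m .
\]
Neither $C$ nor $K_1$ depends on $\gamma$. For small $\gamma$ this contradicts $\mathcal N_m\to\infty$.
\end{proof}

We use the coarea formula in the form given in \cite[Theorem 1.1]{MSZ}. If $T\in W^{1,1}_{\rm loc}$ is continuous, then almost
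every level set is countably $\HH$-rectifiable, and for every measurable set $E$
\begin{equation}\label{coarea}
   \int_E|\nabla T|\,dx=\int_\R\HH(E\cap\{T=t\})\,dt .
\end{equation}

\begin{corollary}[Almost Every Free Boundary Has Finite Measure]\label{generic}
Suppose that $A$ and $f$ are continuous in $U$, or more generally locally in VMO. Then every flow in $U$ has
$T\in W^{1,p}_{\rm loc}(U)$ for all $p<\infty$, and for almost every $t$ the following hold.
\begin{enumerate}
\item $\Gamma_t$ is countably $\HH$-rectifiable and has locally finite $\HH$ measure. In particular $\Omega_t$ has locally finite perimeter.
\item At $\HH$-almost every $x\in\Gamma_t$, the sets $(\Omega_t-x)/r$ converge to a half-space as $r\to0$.
\end{enumerate}
The two numbered conclusions remain true if we assume only that each point has a neighborhood $U'$ with
$[A,f]_{U'}\le\eta_0$, where $\eta_0=\eta_0(n,\lambda,\Lambda)>0$.
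\end{corollary}

\begin{proof}
Apply Theorem \ref{main} in small balls, and let $\eta_0$ be the constant for $p=n+1$. Since $\Gamma_t\subset\{T=t\}$, the first
conclusion follows from \eqref{coarea}. A function in $W^{1,n+1}_{\rm loc}$ is differentiable almost everywhere. Apply \eqref{coarea} to the
set where $T$ is not differentiable or $\nabla T=0$. For almost every $t$ it meets $\Gamma_t$ in an $\HH$-null set. At all other points the
blowup of $\{T<t\}$ is $\{y:\nabla T(x)\cdot y<0\}$.
\end{proof}

\begin{corollary}[Mean Value Sets]\label{mvs}
If $A$ is locally in VMO, then for each $x_0$ the set $\partial D_R(x_0)$ is rectifiable and has finite $\HH$ measure for almost every $R$.
Moreover $R\mapsto\HH(\partial D_R(x_0))$ belongs to $L^p_{\rm loc}(0,\infty)$ for every $p<\infty$.
\end{corollary}

\begin{proof}
Use the flow in example (a). Its free boundaries are compact, so only the last statement needs proof. Since $|\{T<t\}|=t$,
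\eqref{coarea} gives $\int_{\Gamma_t}|\nabla T|^{-1}d\HH\le1$ for almost every $t$. By H\"older's inequality,
$\HH(\Gamma_t)^p\le\int_{\Gamma_t}|\nabla T|^{p-1}d\HH$. Integrating over $[t_1,t_2]\subset(0,\infty)$ bounds $\int\HH(\Gamma_t)^p\,dt$ by the integral of
$|\nabla T|^p$ over the compact set $\{t_1\le T\le t_2\}$.
\end{proof}

\begin{remark}[Exceptional Times]\label{snow}
The words ``almost every'' cannot be removed from Corollary \ref{generic}, even for the Laplacian. Let $E$ be a bounded domain
which is Reifenberg flat with vanishing constant and has $\HH(\partial E)=\infty$. An example is a snowflake whose angles tend to zero but
are not square summable; compare \cite{DT}. Averaging the affine approximations of $\dist(\cdot,\partial E)$ with a Whitney partition of
unity gives a smooth function $d$ on $E$ with $d/\dist(\cdot,\partial E)\to1$, $|\nabla d|\to1$, and $d\,|D^2d|\to0$ at $\partial E$. Near $\partial E$ the
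function $u=\frac12d^2\chi_E$ solves $\Delta u=f\chi_{\{u>0\}}$, where $f$ is continuous and equals $1$ off $E$. It is the member $t=0$ of a flow of
type (b).
\end{remark}

\section{Mean Value Sets Which Are Never Rectifiable}

We finish by showing that ellipticity alone gives nothing like Corollary \ref{mvs}. The medium is made of cells, each of which is
wrapped in a poorly conducting shield and is packed with smaller cells. We will show that a partly filled cell always contains many
partly filled cells of the next generation. In this section $f=1$ and $A=a(x)I$.

Choose a small $s>0$, then a large even integer $N$, and then a large $\Lambda$. Let $Q$ be the closed unit cube, and let $Q^\circ$ be the
concentric cube of side $1-2s$. We call $Q\setminus Q^\circ$ the \emph{shield}. Let $\zeta$ equal $1$ on $Q^\circ$, vanish off $Q$, and be harmonic
in the shield, and put $\kappa=\int|\nabla\zeta|^2$. Divide $Q^\circ$ into $N^n$ congruent cubes, and shrink each of them about its center by the factor
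$1-2s$. The resulting \emph{subcells} have side $l=(1-2s)^2/N$. Assign type $1$ to half of them and type $2$ to the others. The rest of
$Q^\circ$ is the \emph{matrix}; its interior is a connected Lipschitz domain.

In a \emph{cell of type} $\rho\in\{1,2\}$ we let $a=1/(\rho\kappa)$ in the shield and $a=\Lambda$ in the matrix, and we let each subcell be a scaled copy
of a cell of its own type. This defines $a$ almost everywhere in $Q$, and $a\ge1/2\kappa$.

Let $u$ be a solution near a cell of any generation, and rescale quadratically so that the cell is $Q$. Put
$\varphi=\int\zeta\chi_{\{u>0\}}$. Let $U$ and $U^\circ$ be the averages of $u$ over $\partial Q$ and $\partial Q^\circ$ with respect to the probability measures
$\kappa^{-1}|\partial_\nu\zeta|\,d\HH$, with the derivative taken from the shield. These averages are bounded functionals of the traces in $W^{1/2,2}$. Testing the
equation with $\zeta$ gives
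\begin{equation}\label{ohm}
   \rho\,\varphi=U-U^\circ .
\end{equation}
We write $\varphi_i$ and $U_i$ for the corresponding rescaled quantities of the subcells.

\begin{lemma}[Response of a Cell]\label{cell}
Fix a small $s$ and any $\gamma>0$. If $N$ and then $\Lambda$ are large enough, every solution satisfies
\[
   \min\{3/4,\,U/\rho\}-\gamma\le\varphi\le U/\rho .
\]
If $\varphi\le3/4$, then there is a number $\beta\ge0$ such that $|U_i-\beta|\le\gamma$ for every subcell.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{ohm}. Testing with $\zeta(2-\zeta)$ and using $Lu\ge0$ gives $\int u|\nabla\zeta|^2\le\kappa U$. By the Harnack
inequality in the shield, $u\le C_s(U+1)$ in the middle third of the shield. The Caccioppoli inequality, with a cutoff function whose gradient is
supported there, gives
\[
   \int_{Q^\circ}a|\nabla u|^2\le C_s(U+1)^2 ,
\]
where $C_s$ does not depend on $N$ or $\Lambda$. The Poincar\'e and trace inequalities in the matrix now give
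\begin{equation}\label{matrix}
   \|u-U^\circ\|_{L^2(\text{matrix})}+\max_i|l^2U_i-U^\circ|\le C_{s,N}\Lambda^{-1/2}(U+1).
\end{equation}
Adding the Poincar\'e inequalities of the subcells, where $a\ge1/2\kappa$, we get
\[
   \|u-U^\circ\|_{L^2(Q^\circ)}\le\big(C_s/N+C_{s,N}\Lambda^{-1/2}\big)(U+1).
\]
If $\varphi\le3/4$, then $u$ vanishes on a subset of $Q^\circ$ of measure at least $1/8$. So $U^\circ\le\gamma'(U+1)$, with $\gamma'$ as small as we wish. By
\eqref{ohm}, $U\le2$ and $U\le\rho\varphi+3\gamma'$. This proves the lower bound. The last statement follows from \eqref{matrix}, with
$\beta=U^\circ/l^2$.
\end{proof}

Fix $\varphi_0\in(0,1/10]$, and call a cell \emph{active} if $\varphi_0\le\varphi\le1/2$.

\begin{lemma}[Active Cells Multiply]\label{multiply}
If $s$ and $\gamma$ are small compared with $\varphi_0$, then every active cell has at least $N^n/2$ active subcells.
\end{lemma}

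\begin{proof}
Let $e=s+\gamma$. Up to an error $Cs$, the number $\varphi$ is the average of the $\varphi_i$. By Lemma \ref{cell}, a subcell of type $\rho$ satisfies
\[
   \min\{3/4,\,\beta/\rho\}-2\gamma\le\varphi_i\le\beta/\rho+\gamma .
\]
Averaging over the two types, $\varphi\ge\varphi_0$ gives $\beta\ge\frac43\varphi_0-Ce$, and $\varphi\le\frac12$ gives $\beta\le\frac23+Ce$. If $\beta\le\frac25$, then every subcell
of type $1$ has $\frac43\varphi_0-Ce\le\varphi_i\le\frac25+Ce$. If $\beta>\frac25$, then every subcell of type $2$ has $\frac15-Ce\le\varphi_i\le\frac13+Ce$. In either case
these subcells are active.
\end{proof}

\begin{theorem}[Fractal Mean Value Sets]\label{fractal}
For every $n\ge2$ and $\eps>0$ there is a measurable function $a$ on $\R^n$, taking three positive values, such that the mean value sets of
$L=\dv(a\nabla\,\cdot\,)$ satisfy
\[
   \dim_{\mathcal H}\partial D_R(0)>n-\eps\qquad\text{for every }R>0 .
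\]
In particular the arrival time is not in $W^{1,1}_{\rm loc}(\R^n\setminus\{0\})$.
\end{theorem}

\begin{proof}
Let $\mathcal Q_0$ be the unit cube centered at $4e_1$, and let $\mathcal Q_k=2^k\mathcal Q_0$ for $k\in\mathbb Z$. The concentric cubes $\mathcal Q_k^*$ with twice
the side are disjoint. Make each $\mathcal Q_k$ a cell of type $1$, and let $a=\Lambda$ elsewhere. Fix $R$, let $u$ solve \eqref{mv} with $x_0=0$, and let
$U^{(k)}$ be the rescaled average $U$ belonging to $\mathcal Q_k$.

We first compare neighboring cells. By scaling take $k=0$. Let $v\ge0$ solve $Lv=-1$ in $\mathcal Q_0^*$ with zero boundary values. By the
maximum principle,
\[
   \inf_{\partial\mathcal Q_0^*}u-v\le u\le\sup_{\partial\mathcal Q_0^*}u\qquad\text{in }\mathcal Q_0^* .
\]
Since $a\ge1/2\kappa$, we have $\int a|\nabla v|^2\le C_s$. As $a=\Lambda$ in $\mathcal Q_0^*\setminus\mathcal Q_0$, the average of $v$ over $\partial\mathcal Q_0$ is at most
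$C_s\Lambda^{-1/2}$. Away from the cells and the origin we have $|\Delta u|\le1/\Lambda$, so the Harnack inequality compares the values of $u$ on
$\partial\mathcal Q_0^*\cup\partial\mathcal Q_1^*$. We conclude that
\begin{equation}\label{neighbors}
   U^{(k+1)}\ge c_0U^{(k)}-C_s\Lambda^{-1/2},\qquad c_0=c_0(n)>0 .
\end{equation}

Let $\varphi_0=\min\{c_0/4,1/10\}$. Choose $s$ and $\gamma\le c_0/8$ as in Lemma \ref{multiply}. Then choose $N$ and $\Lambda$ as in Lemma \ref{cell}, with
$C_s\Lambda^{-1/2}\le c_0/8$. None of these choices depends on $R$. For very negative $k$ the cell $\mathcal Q_k$ lies in $D_R(0)$, so $U^{(k)}>1/2$ by
Lemma \ref{cell}. For large $k$ we have $U^{(k)}=0$. Let $k$ be the largest integer with $U^{(k)}>1/2$. By \eqref{neighbors},
$3c_0/8\le U^{(k+1)}\le1/2$, and by Lemma \ref{cell} the cell $\mathcal Q_{k+1}$ is active.

An active cell meets both $D_R(0)$ and its complement, so it meets $\partial D_R(0)$. Starting from $\mathcal Q_{k+1}$, select $N^n/2$ active subcells in each
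selected cell, by Lemma \ref{multiply}. The resulting Cantor set is contained in the closed set $\partial D_R(0)$. The subcells of a cell are
separated by a fixed multiple of their side, so the mass distribution principle shows that this Cantor set has dimension at least
\[
   \frac{\log(N^n/2)}{\log\big(N(1-2s)^{-2}\big)} .
\]
This exceeds $n-\eps$ when $N$ is large. For the last statement we may assume $\eps<1$. Then every $\partial D_R(0)$ has infinite $\HH$ measure, and
\eqref{coarea} shows that $T$ cannot be in $W^{1,1}_{\rm loc}$.
\end{proof}

\begin{remark}[The Ellipticity Ratio]
By Corollary \ref{generic} there is no such example when $\sup a/\inf a$ is close to $1$, and by the porosity theorem of \cite{BH1} this ratio must
tend to infinity as $\eps\to0$. The constant $\eta$ in Theorem \ref{main} comes from compactness, and we have not determined the ratio at which
generic finiteness of the area is lost.
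\end{remark}

\begin{thebibliography}{DGMQ}
\small
\bibitem[AB]{AB} N. Armstrong and I. Blank, Strong and weak mean value sets for elliptic operators: uniqueness and counterexamples, arXiv:2611.15988.
\bibitem[ADH]{ADH} T. Arbogast, J. Douglas, and U. Hornung, Deriv{a}tion of the double porosity model of single phase flow via homogenization theory, \emph{SIAM J. Math. Anal.} 21 (1990), 823--836.
\bibitem[AK]{AK} G. Aleksanyan and T. Kuusi, Quantitative homogenization for the obstacle problem and its free boundary, arXiv:2112.10879.
\bibitem[AL]{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987), 803--847.
\bibitem[ArB]{ArB} A. Aryal and I. Blank, Geometry of mean value sets for general divergence form uniformly elliptic operators, arXiv:1704.07929.
\bibitem[B]{B} I. Blank, Sharp results for the regularity and stability of the free boundary in the obstacle problem, \emph{Indiana Univ. Math. J.} 50 (2001), 1077--1112.
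\bibitem[BH1]{BH1} I. Blank and Z. Hao, The mean value theorem and basic properties of the obstacle problem for divergence form elliptic operators, \emph{Comm. Anal. Geom.} 23 (2015), 129--158; arXiv:1302.2952.
\bibitem[BH2]{BH2} I. Blank and Z. Hao, Reifenberg flatness of free boundaries in obstacle problems with VMO ingredients, \emph{Calc. Var. Partial Differential Equations} 53 (2015), 943--959.
\bibitem[BW]{BW} S.-S. Byun and L. Wang, Elliptic equations with BMO coefficients in Reifenberg domains, \emph{Comm. Pure Appl. Math.} 57 (2004), 1283--1310.
\bibitem[C81]{C81} L. A. Caffarelli, A remark on the Hausdorff measure of a free boundary, and the convergence of coincidence sets, \emph{Boll. Un. Mat. Ital. A} (5) 18 (1981), 109--113.
\bibitem[C90]{C90} L. A. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation, \emph{Ann. of Math.} 131 (1990), 135--150.
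\bibitem[C98]{C98} L. A. Caffarelli, \emph{The Obstacle Problem}, Lezioni Fermiane, Scuola Normale Superiore, Pisa, 1998.
\bibitem[CJK]{CJK} C. Collins, M. Jacobs, and I. Kim, Free boundary regularity for tumor growth with nutrients and diffusion, arXiv:2309.05971.
\bibitem[CKM]{CKM} C. Collins, I. Kim, and S. Munoz, Space-time geometry of Hele-Shaw flow, arXiv:2608.16509.
\bibitem[CP]{CP} L. A. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, \emph{Comm. Pure Appl. Math.} 51 (1998), 1--21.
\bibitem[CSS]{CSS} L. A. Caffarelli, M. Soria-Carro, and P. R. Stinga, Regularity for $C^{1,\alpha}$ interface transmission problems, arXiv:2004.07322.
\bibitem[D]{D} J. R. Dorronsoro, A characterization of potential spaces, \emph{Proc. Amer. Math. Soc.} 95 (1985), 21--31.
\bibitem[DGMQ]{DGMQ} G. David, A. Gloria, S. Mayboroda, and S. Qi, Periodic homogenization and harmonic measures, arXiv:2504.17396.
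\bibitem[DT]{DT} G. David and T. Toro, Reifenberg parameterizations for sets with holes, \emph{Mem. Amer. Math. Soc.} 215 (2012), no. 1012.
\bibitem[FGS]{FGS} M. Focardi, M. S. Gelli, and E. Spadaro, Monotonicity formulas for obstacle problems with Lipschitz coefficients, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 1547--1573.
\bibitem[FRS]{FRS} A. Figalli, X. Ros-Oton, and J. Serra, Generic regularity of free boundaries for the obstacle problem, \emph{Publ. Math. IH\'ES} 132 (2020), 181--292.
\bibitem[G6]{Six} Generic regularity for the classical obstacle problem in dimension six, arXiv:2612.20733.
\bibitem[HN]{HN} H. Hedenmalm and P. J. Nieminen, The Gaussian free field and Hadamard's variational formula, \emph{Probab. Theory Related Fields} 159 (2014), 61--73.
\bibitem[K]{K} S. Kim, Generic regularity for the classical obstacle problem in dimension five, arXiv:2611.39276.
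\bibitem[M]{M} R. Monneau, On the number of singularities for the obstacle problem in two dimensions, \emph{J. Geom. Anal.} 13 (2003), 359--389.
\bibitem[MSZ]{MSZ} J. Mal\'y, D. Swanson, and W. P. Ziemer, The co-area formula for Sobolev mappings, \emph{Trans. Amer. Math. Soc.} 355 (2003), 477--492.
\bibitem[PSU]{PSU} A. Petrosyan, H. Shahgholian, and N. Uraltseva, \emph{Regularity of Free Boundaries in Obstacle-Type Problems}, Amer. Math. Soc., 2012.
\bibitem[S]{S} D. G. Schaeffer, An example of generic regularity for a non-linear elliptic equation, \emph{Arch. Rational Mech. Anal.} 57 (1974), 134--141.
\bibitem[T]{T} T. Toro, Geometric conditions and existence of bi-Lipschitz parameterizations, \emph{Duke Math. J.} 77 (1995), 193--227.
\end{thebibliography}

\end{document}
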